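# Sign of the D-term of the nucleon within the π-ρ-ω soliton model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the sign of the nucleon $D$-term in the chiral soliton model with $\rho$ and $\omega$ mesons. We show that a hedgehog of lowest energy exists, and we bound the contribution of each meson to its $D$-term. In the chiral limit the $D$-term is negative for every value of the vector coupling $g$. At the physical pion mass it is negative for all $g\ge4.32$, with an explicit upper bound. It becomes positive when the vector mesons are sufficiently light compared with the pion, although the soliton still minimizes the energy among hedgehogs.

## 1. Introduction

The form factors of the energy-momentum tensor (EMT) describe the distributions of mass, spin and stress in the nucleon [1–3]. The mass and spin form factors are fixed at zero momentum transfer by Poincaré invariance. The third constant, the $D$-term, depends on the dynamics. For a static soliton of mass $M_{\rm sol}$, with pressure $p(r)$ and shear force $s(r)$, it reads

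$$
d_1\equiv d_1(0)=\frac54M_{\rm sol}\int d^3r\,r^2p(r)=-\frac13M_{\rm sol}\int d^3r\,r^2s(r).\tag{1}
$$

The sign of $d_1$ has been examined in many models. It is negative in the chiral quark-soliton model, where it was conjectured that stability dictates this sign [4]. For the Skyrmion [5] and for $Q$-balls [6], the sign follows from the pointwise property $s\ge0$. The proposed local stability criterion $p+\frac23s>0$ also implies it [7], and integral identities connect it to the moments of inertia of Skyrmions [8]. On the other hand, static abelian vector fields contribute positively to the $D$-term, which argues against any general link with stability [9].

The $\pi$-$\rho$-$\omega$ model [10] is a natural place to study this competition, since vector fields are what stabilize its soliton. Jung, Yakhshiev and Kim [11] derived its EMT form factors and proved the stability condition $\int dr\,r^2p=0$. They obtained $d_1=-5.03$ numerically for $g=5.85$, $f_\pi=93$ MeV and $m_\pi=135$ MeV. Later work treated nuclear matter [12], the pseudogauge dependence of the densities and form factors [13], and the equation of state [14]. These studies rest on numerical profiles at selected parameters. To our knowledge, the sign of $d_1$ has not been proved in this model for any parameters. The difficulty is that both vector mesons add negative terms to $s(r)$.

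In this work we use integral inequalities instead of pointwise positivity. We take the symmetric EMT at leading order in $1/N_c$ and set $N_c=3$, as in Ref. [11]. For the hedgehog of lowest energy we prove three statements.

**(I)** If $m_\pi=0$, then $d_1<0$ for every $g>0$.

**(II)** If $0\le m_\pi\le1.52f_\pi$, then

$$
d_1<-\frac{M_{\rm sol}}{80f_\pi}\quad\text{for all }g\ge4.32,\qquad
d_1<-\frac{M_{\rm sol}}{20f_\pi}\quad\text{for all }g\ge5.7.\tag{2}
$$

**(III)** There is an absolute constant $\Lambda$ such that $d_1>0$ whenever $m_\pi/m_\rho\ge\Lambda\,(1+3\sqrt2g^2/4\pi^2)$.

No numerical solution enters the proofs. Decimal constants in the inequalities come from closed expressions, rounded in the safe direction.

Section 2 casts the soliton mass in a positive form and constructs its minimizer. Section 3 derives sum rules for $d_1$ and bounds for each meson. Section 4 proves (I)–(III), and Section 5 gives a summary and the open questions.

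## 2. Ground state of the soliton with vector mesons

Let $F$, $G$ and $\omega$ be the hedgehog profiles of Refs. [10, 11], and let $m=m_\rho=m_\omega=\sqrt2gf_\pi$. We define

$$
x=mr,\quad K=G+1,\quad w=-\frac{\omega}{f_\pi},\quad
\mu=\frac{m_\pi}{m},\quad\beta=\frac{3\sqrt2g^2}{4\pi^2},
$$

$$
c=\cos F,\quad\eta=1-c,\quad n=\tfrac12(F-\sin F\cos F),\quad
k=1-K,\quad z=1+K,\quad h=kz.
$$

A prime denotes $d/dx$, and $\int$ stands for $\int_0^\infty dx$. The equations of motion become

$$
(x^2F')'=(4K-2c+\mu^2x^2)\sin F+\beta w'\sin^2F,\tag{3}
$$

$$
K''=K-c-Kh/x^2,\tag{4}
$$

$$
(x^2w')'=x^2w+\beta n',\tag{5}
$$

with $F(0)=\pi$, $K(0)=-1$, $w'(0)=0$, and $F,k,w\to0$ at infinity.

The usual mass functional is indefinite in $w$. It can be made positive by imposing Eq. (5) as a constraint [15]. We instead use the dual variational principle familiar from electrostatics, which keeps the functional local. With an auxiliary profile $Q$, let

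$$
\mathcal E=\int\Big[\frac{x^2F'^2}{2}+\sin^2F+\mu^2x^2\eta+2(K-c)^2+2K'^2+\frac{h^2}{x^2}+\frac{Q'^2+(Q-\beta n)^2}{2x^2}\Big],\tag{6}
$$

subject to $K(0)=-1$, $Q(0)=\beta\pi/2$ and $F(\infty)=0$. If $w$ is defined by the first of the relations

$$
Q'=-x^2w,\qquad Q-\beta n=-x^2w',\tag{7}
$$

then the second is the Euler equation for $Q$. Together they give Eq. (5), while the other two Euler equations are Eqs. (3) and (4). On a solution, $-\beta\int wn'=\int x^2(w^2+w'^2)$. The mass of Ref. [11] is therefore $M_{\rm sol}=4\pi f_\pi^2\mathcal E/m$.

For all $\beta>0$ and $\mu\ge0$, the functional (6) has a minimizer satisfying

$$
0\le F\le\pi,\qquad|K|\le1,\qquad0\le Q\le\beta\pi/2.\tag{8}
$$

We call it the ground state. To construct it, truncate $K$ at $\pm1$, replace $F$ by $\arccos(\cos F)$, and replace $Q$ by its distance from $\beta\pi\mathbb Z$. Then $\beta n$ is also replaced by its distance from $\beta\pi\mathbb Z$, so no term of Eq. (6) increases. A minimizing sequence may thus be assumed to obey Eq. (8). A subsequence converges locally uniformly, with locally weak convergence of the derivatives. The boundary conditions persist because

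$$
z^2\le\frac{x\mathcal E}{2},\qquad|Q-Q(0)|^2\le\frac{2x^3\mathcal E}{3},\qquad F^2\le\frac{2\mathcal E}{x}.
$$

By lower semicontinuity, the limit is a minimizer and solves the Euler equations.

We next verify the remaining conditions at the origin. Put $\theta=\pi-F$ and $Z=Q(0)-Q=o(x^{3/2})$. Since $\pi/2-n$ is comparable to $\theta^3$, finite energy gives $\int_0^1dx\,\theta^6/x^2<\infty$. By the Cauchy–Schwarz inequality $(\theta^4)'$ is integrable, so $\theta$ has a limit, which must be zero. Hence $F(0)=\pi$, and uniqueness for Eq. (3) gives $0<F<\pi$ for $x>0$.

Wherever $w'>0$, we have $\theta^3=O(Z)$ and $w'\le Z/x^2$, so that $w'\theta=o(1)$. Equation (3) then yields $(x^2\theta')'\ge(2-o(1))\theta$, and the maximum principle gives $\theta=O(x^{0.9})$. By Eq. (7), $w$ is bounded. It follows that $Z=O(x^3)$ and $w'(0)=0$.

At infinity, $K-c$ and its derivative are square integrable, so $K\to1$. For large $x$ we have

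$$
(x^2F')'\ge(2-o(1))F,\qquad k''\ge k-\eta,\qquad Q''-2Q'/x=Q-\beta n.
$$

Comparison with powers gives, in turn, $F=O(x^{-7/4})$, $k=O(x^{-7/2})$ and $Q=O(x^{-21/4})$. For $\mu>0$ the decay is exponential. The equations give the same bounds for $xF'$, $k'$ and $Q'$, respectively. All integrals below therefore converge, and there are no surface terms at infinity. Surface terms omitted at the origin vanish along a sequence $x\to0$, since the energy density is integrable.

We shall also need an upper bound on the ground-state energy. For every $R>0$,

$$
\mathcal E\le3.588R+\frac{4.4}{R}+2.222\mu^2R^3+\frac{\beta^2}{2R^3}\Big(2.673-\frac{10.24}{4.725+1.016R^2}\Big).\tag{9}
$$

To prove it, set $y=x/R$ and take the trial profiles

$$
F=2\arctan y^{-2},\qquad k=\frac{18}{(3+y^2)^2},\qquad Q=\beta(n+\lambda y^3\sin^3F).\tag{10}
$$

All integrands in Eq. (6) are then rational, and

$$
\int\Big[\frac{x^2F'^2}2+\sin^2F+2(K-c)^2\Big]=\frac{(153\sqrt2-59\sqrt3)\pi}{100}R,
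$$

$$
\int\Big[2K'^2+\frac{h^2}{x^2}\Big]=\frac{207\sqrt3\,\pi}{256R},\qquad
\int x^2\eta=\frac{\pi R^3}{\sqrt2}.
$$

For the last term of Eq. (6), we use $y\,dQ/dy=\beta\sin^3F\,[3\lambda y^3(1-2c)-2]$. That term equals $\beta^2/2R^3$ times

$$
\frac{77\sqrt2\,\pi}{128}-\frac{32}{5}\lambda+\Big(\frac{1089}{1024}+\frac{117}{512}R^2\Big)\sqrt2\,\pi\lambda^2.
$$

Minimizing over $\lambda$ gives Eq. (9).

## 3. The D-term and its mesonic contributions

In units of $f_\pi^2m^2$, the shear force and the radial pressure of the symmetric EMT are given by [11, 13]

$$
x^2s=x^2F'^2-\sin^2F-2(K-c)^2+2K'^2-\frac{2h^2}{x^2}-x^2w'^2,
$$

$$
P\equiv x^2\big(p+\tfrac23s\big)=\frac{x^2}{2}(F'^2+w^2-w'^2)-\sin^2F-\mu^2x^2\eta-2(K-c)^2+2K'^2-\frac{h^2}{x^2}.
$$

With $I=\int x^4s$, Eq. (1) becomes

$$
d_1=-\kappa\,\frac{M_{\rm sol}}{f_\pi}\,\frac{I}{\beta^{3/2}},\qquad
\kappa=\frac{\sqrt2\,\pi}{3}\Big(\frac{3\sqrt2}{4\pi^2}\Big)^{3/2}>\frac1{20}.\tag{11}
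$$

We introduce the following nonnegative moments of the pion, $\rho$ and $\omega$ fields:

$$
A=\int x^4F'^2,\quad A_n=\int x^4n'^2,\quad B=\int x^2(2\eta+\eta^2),\quad
V=\mu^2\!\int x^4\eta,\quad V_0=\mu^2\!\int x^2\eta,
$$

$$
H=\int h^2,\qquad\Gamma=\int\big[2x^2k^2+6(xK'-h)^2\big],\qquad
E_\rho=\int\Big[2K'^2+\frac{h^2}{x^2}\Big],
$$

$$
W=\int x^4w^2,\quad X=\int x^4w'^2,\quad W_0=\int x^2w^2,\quad X_0=\int x^2w'^2.
$$

In terms of these, $I$ has three exact representations, and the energy obeys a virial relation:

$$
I=A-B+\Gamma-4H-X,\tag{12}
$$

$$
\tfrac25I=\tfrac12A-B-V+\Gamma-3H+\tfrac12(W-X),\tag{13}
$$

$$
\tfrac65I=A+2V-2H-X-W,\tag{14}
$$

$$
\mathcal E=2E_\rho+2W_0+X_0-2V_0.\tag{15}
$$

Each term on the right involves only one meson, so the mesons can be estimated separately.

To derive them, write $I=A-X-2H-Y$, where $Y=\int x^2[\sin^2F+2(K-c)^2-2K'^2]$. Integration by parts gives

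$$
3\int xK'h=\int k^2(1+z).\tag{16}
$$

Multiplying Eq. (4) by $x^2k$ and using Eq. (16), we find

$$
\int x^2k(K-c)=\int\big[x^2K'^2+h^2-3xK'h\big].
$$

Since $(K-c)^2=\eta^2-k^2-2k(K-c)$, this gives $Y=B-\Gamma+2H$ and hence Eq. (12). The equations of motion also imply

$$
P'=x(w^2+w'^2-F'^2-2\mu^2\eta)+2h^2/x^3.
$$

The relation $\int(xP)'=0$ gives Eq. (15). The relation $\int(x^3P)'=0$ reads $A-X-2H-6Y+5W-10V=0$, which gives Eqs. (13) and (14).

**The pion.** The pion moments obey

$$
A\ge\tfrac94B,\qquad A-B\ge\tfrac3{10}A_n+\tfrac12\int x^2\eta+5\int x^2n.\tag{17}
$$

These are inequalities of Hardy type. Let $\nu(F)>0$ and $\Phi(F)=O(F^2)$, and write $\Phi_F=d\Phi/dF$. Completing a square and integrating by parts gives

$$
\int x^4F'^2/\nu\ge\int x^2(6\Phi-\nu\Phi_F^2).
$$

The choice $\nu=1$, $\Phi=3\eta/2$ proves the first inequality.

For the second, put $v=\sin(F/2)$, $\nu=1+v^2$ and $\Phi=5v^2-2v^3$. We have $1-\frac3{10}\sin^4F\ge1/\nu$. Indeed, this amounts to $v^2(1-v^2)^2(1+v^2)\le5/24$, and the maximum of the left side, at $v^2=(\sqrt{17}-1)/8$, is below $0.202$. Furthermore,

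$$
n=8\int_0^vdu\,u^2\sqrt{1-u^2}\le\tfrac83v^3-\tfrac45v^5-\tfrac17v^7.
$$

Hence $6\Phi-\nu\Phi_F^2-\frac52\eta-\eta^2-5n$ is at least $v^3/21$ times

$$
\begin{aligned}
&98-273v+84v^2+525v^3-615v^4+189v^5\\
&\quad=98\bar v^5+v\bar v^2(217\bar v^2-28v\bar v+119v^2)+85v^4\bar v+8v^5,
\end{aligned}
$$

where $\bar v=1-v$. This is positive on $[0,1]$, which proves Eq. (17).

**The $\rho$ meson.** The negative term $H$ is controlled by the fact that $K$ must pass from $-1$ to $1$. We have

$$
\Gamma-4H+2\tau E_\rho\ge17.6\sqrt{\tau-2}\qquad(\tau\ge4),\tag{18}
$$

$$
\Gamma-3H+3E_\rho\ge12.\tag{19}
$$

The proof of Eq. (18) adapts the topological energy bounds of Ref. [16]. We drop the square $(xK'-h)^2$ and use $2x^2k^2+2\tau h^2/x^2\ge4\sqrt\tau\,kh$. The remaining integrand satisfies

$$
4\tau K'^2+4k^2z(\sqrt\tau-z)\ge8\tau^{3/4}|z'|(2-z)\sqrt{z(1-z/\sqrt\tau)}.
$$

The integral $\int_0^2dz\,(2-z)\sqrt{z(1-z/\sqrt\tau)}$ is concave in $2/\sqrt\tau\in[0,1]$, with end values $16\sqrt2/15$ and $\sqrt2\pi/4$. The left side of Eq. (18) is therefore at least $12.06\tau^{3/4}-6.37\tau^{1/4}$. With $u=\sqrt\tau-2\ge0$,

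$$
\sqrt\tau\,(12.06\sqrt\tau-6.37)^2-310(\tau-2)\ge10-69u+409u^2>0,
$$

and Eq. (18) follows.

For Eq. (19) we must keep the square. By Eq. (16), its left side is

$$
\int\Big[6(1+x^2)k'^2+\frac{3(1+x^2)h^2}{x^2}+2x^2k^2-4k^2(1+z)\Big].
$$

Let $\varphi=2x/3+3x^3/(9+x^2)$. We insert

$$
6(1+x^2)k'^2\ge-12kk'\big(\varphi+\tfrac34z\big)-\frac{6k^2(\varphi+\frac34z)^2}{1+x^2}.
$$

The first term on the right integrates to $12+6\int\varphi'k^2$. With $y=x^2$, the left side of Eq. (19) is thus at least

$$
12+\int\frac{k^2}{1+y}\,(\alpha_2z^2-2\alpha_1z+\alpha_0),
$$

where

$$
\alpha_2=\frac{3(8y^2+7y+8)}{8y},\quad
\alpha_1=2(1+y)+\tfrac92\varphi,\quad
\alpha_0=\frac{2y(3y^3-37y^2+657y+648)}{3(9+y)^2}.
$$

Using $\alpha_1^2\le8(1+y)^2+\frac{81}2\varphi^2$, we obtain

$$
\begin{aligned}
4(9+y)^2(\alpha_2\alpha_0-\alpha_1^2)\ge{}&y^3(24y^2-307y+1003)+48y(5y-6)^2\\
&+(1463y^2-3528y+2592).
\end{aligned}
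$$

The first and last quadratics have negative discriminants. The quadratic in $z$ is therefore positive, which proves Eq. (19).

**The $\omega$ meson.** The negative term $X$ is bounded, for $\ell>0$ and $\sigma\ge1$, by

$$
X\le\ell X_0+3W_0+(\sigma-1)W+\frac{0.117\beta^2}{\sigma\ell^2}A_n.\tag{20}
$$

To see this, put $L^2=\ell/3$. Let $\chi=x^2-3L^2+2L^3/x$ for $x>L$, and $\chi=0$ otherwise. Then $\chi$ is continuously differentiable, $0\le\chi\le x^2\le\chi+\ell$, and $(x^2\chi')'=6x^2$ for $x>L$. The maximum of $\chi/x^6$ lies at $x/L=(\sqrt{15}-1)/2$ and is below $0.052/L^4$. Multiplying Eq. (5) by $\chi w$ gives

$$
\int\chi x^2(w'^2+w^2)=3\int_L^\infty dx\,x^2w^2-\beta\int\chi wn'.
$$

Equation (20) now follows from $|\beta wn'|\le\sigma x^2w^2+\beta^2n'^2/(4\sigma x^2)$.

The repulsion of the $\omega$ also keeps the baryon charge from concentrating. For all positive $a$, $b$, $\gamma$ and $R$,

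$$
aW_0+bX_0+\gamma\int x^2n\ge\frac{\pi\gamma R^3}{3}-\frac{\gamma^2R^7}{9\beta^2}\Big(\frac{5R^2}{18a}+\frac{27}{35b}\Big).\tag{21}
$$

For the proof, take $\psi=\psi_0(1-x^3/2R^3)$ for $x<R$ and $\psi=\psi_0R^3/2x^3$ for $x>R$, with $\psi_0>0$. Then $\int x^2\psi^2=\frac5{18}\psi_0^2R^3$ and $\int x^2\psi'^2=\frac{27}{35}\psi_0^2R$. Equation (7) gives

$$
\int x^2(w\psi+w'\psi')=\frac{\beta\pi\psi_0}{2}+\beta\int n\psi'
\ge\frac{\beta\psi_0}{2}\Big(\pi-\frac3{R^3}\int x^2n\Big).\tag{22}
$$

We combine this with $aw^2\ge2w\psi-\psi^2/a$ and $bw'^2\ge2w'\psi'-\psi'^2/b$. The choice $\psi_0=\gamma R^3/3\beta$ yields Eq. (21).

## 4. Results and discussion

**Light pions.** We begin with statement (II). Its hypotheses imply $\beta\ge2$ and

$$
\mu^2\beta=\frac{3\sqrt2}{8\pi^2}\,\frac{m_\pi^2}{f_\pi^2}\le\frac18.
$$

Set $\tau=\beta+2$, so that $\tau\ge4$ and $\tau\mu^2\le1/4$. Equations (12) and (15) give

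$$
I=(A-B-2\tau V_0)+(\Gamma-4H+2\tau E_\rho)+(2\tau W_0+\tau X_0-X)-\tau\mathcal E.
$$

We apply Eq. (17) to the first bracket and Eq. (18) to the second. To the third we apply Eq. (20) with $\sigma=1$ and $\ell=5\beta/8$. The net coefficient of $A_n$ is nonnegative, so

$$
I\ge17.6\sqrt\beta+\Big[(2\beta+1)W_0+\big(\tfrac38\beta+2\big)X_0+5\int x^2n\Big]-(\beta+2)\mathcal E.\tag{23}
$$

Let $\epsilon=1/\beta\le1/2$ and $q=\epsilon/(\epsilon+3/16)$. By Eq. (21) with $R=1.15\sqrt\beta$, the square bracket divided by $\beta^{3/2}$ is at least

$$
7.963-\frac{2.715}{2+\epsilon}-2.851q\ge6.605+0.543\epsilon-2.851q.
$$

By Eq. (9) with $R=0.9\sqrt\beta$,

$$
\begin{aligned}
\frac{(\beta+2)\mathcal E}{\beta^{3/2}}
&\le(1+2\epsilon)\Big(5.266+4.889\epsilon-\frac{1.486\epsilon}{\epsilon+0.175}\Big)\\
&\le5.266+12.449\epsilon+9.778\epsilon^2-0.965q.
\end{aligned}
$$

Inserting both estimates into Eq. (23), we arrive at

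$$
\frac{I}{\beta^{3/2}}\ge j(\epsilon)\equiv1.339+5.694\epsilon-9.778\epsilon^2-1.886q.\tag{24}
$$

Since $q$ is concave, it lies below its tangent $25/64+3\epsilon/4$. Thus $j\ge0.602+4.279\epsilon-9.778\epsilon^2$. This concave function exceeds $1/4$ at both ends of $[0,1/2]$, so $j>1/4$ throughout. If $g\ge5.7$, then $\epsilon\le0.29$ and

$$
\big(\epsilon+\tfrac3{16}\big)(j-1)\ge0.0635-0.48\epsilon+1.02\epsilon^2>0.
$$

With Eq. (11), these two estimates prove (II).

**The chiral limit.** Equation (24) already proves (I) for $\beta\ge2$. For $\beta\le2$ and $\mu=0$, we combine Eqs. (13) and (15):

$$
\tfrac25I=\big(\tfrac12A-B\big)+(\Gamma-3H+3E_\rho)+\big[3W_0+\tfrac32X_0-\tfrac12(X-W)\big]-\tfrac32\mathcal E.
$$

The two inequalities (17) give

$$
\tfrac12A-B\ge\tfrac1{10}(A-B)\ge0.03A_n+\tfrac12\int x^2n.
$$

Using Eq. (19), and Eq. (20) with $\sigma=2$ and $\ell=\beta$, we find

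$$
\tfrac25I\ge12+\Big[\tfrac32W_0+\tfrac12X_0+\tfrac12\int x^2n\Big]-\tfrac32\mathcal E.
$$

By Eq. (21) with $R^2=3\beta/2\le3$, the square bracket is at least $0.72\beta^{3/2}$. Equation (9) with $R=6/5$ gives $\mathcal E\le7.98+0.3\beta^2$. Therefore

$$
\tfrac25I\ge0.03+\beta^{3/2}\big(0.72-0.45\sqrt\beta\big)>0,\tag{25}
$$

which completes the proof of (I).

**Heavy pions.** For (III) we use Eq. (14) and show that its pion terms are too small to make $I$ positive. Multiply Eq. (3) by $(x-L)^2T$, with $T=\tan(F/2)$, and integrate over $x>L$. The function $T$ satisfies $T\sin F=T^2/T_F=\eta$ and $T_F\ge1/2$. In particular,

$$
\tfrac12(x-L)^2T_FF'^2+2(x-L)TF'\ge-2\eta.
$$

Using also $4K-2c\ge-6$ and letting $L\to0$, we obtain

$$
\tfrac14A+V\le8\int x^2\eta+\beta\int x^2|w'|\eta.
$$

Equation (6) gives $\int x^2\eta\le\mathcal E/\mu^2$, $X_0\le2\mathcal E$ and $\int K'^2\le\mathcal E/2$. Since $\eta\le2$ and $\int hK'=4/3$, the Cauchy–Schwarz inequality yields

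$$
A+2V\le\frac{32\mathcal E}{\mu^2}+\frac{8\beta\mathcal E}{\mu},\qquad H\ge\frac{32}{9\mathcal E}.\tag{26}
$$

Now let $\mu\ge\Lambda(1+\beta)$ with $\Lambda\ge1$, and let $C$ denote positive absolute constants. As trial profiles take $F$ from Eq. (10) with $R^2=\beta/\mu$, together with $k=18/(3+x^2)^2$ and $Q=\beta\pi/[2(1+x^3)]$. They give

$$
\mathcal E\le C(1+\mu^2R^3+\beta^2/R)\le C(1+\beta^{3/2}\mu^{1/2}).
$$

If $\beta^3\mu\le1$, then $\mathcal E\le C$. Equation (26) gives $A+2V\le C/\Lambda$ and $H\ge1/C$.

If $\beta^3\mu>1$, then $\beta\mu>1$, and Eq. (26) gives $A+2V\le C\beta^2/\sqrt\Lambda$. Since $n\le\eta$, we also have $\int x^2n\le C\Lambda^{-3/2}$. Take $R=\psi_0=1$ in Eq. (22). Its left side is at most $C\sqrt X$, by Hardy's inequality $W_0\le4X/9$. Hence $X\ge\beta^2/C$ for large $\Lambda$.

In both cases Eq. (14) gives $I<0$ once $\Lambda$ is large enough. This proves (III).

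We now compare these results with the numerical work. The parameters of Refs. [11, 14] lie in the range of the stronger bound in Eq. (2). For those of Ref. [11], Eq. (9) gives $M_{\rm sol}<1540$ MeV, against the reported $1473$ MeV. With the reported mass, Eq. (2) gives $d_1<-0.79$, consistent with the value $-5.03$. The bound fixes the sign over an unbounded range of couplings, but it is not an estimate of the magnitude.

The proofs of (I) and (II) use minimality only through the ranges (8) and the bound (9). They therefore apply to every regular solution with these two properties. Neither uniqueness nor monotonicity of the profiles is required.

The results also refine the picture of pion attraction and vector repulsion found in Ref. [11]. According to Eq. (14), the pion field lowers $d_1$ and both vector fields raise it. However, the vector mesons also enlarge the soliton, as Eq. (21) expresses for the $\omega$. For light pions the enlargement prevails. For heavy pions the chiral core is much smaller than the range of the vector fields, and their direct contribution prevails, as the argument of Ref. [9] suggests.

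At physical $m_\pi$ and $f_\pi$, the condition in (III) holds for sufficiently small $g$. Thus $d_1$ takes both signs as $g$ varies. Since Eq. (13) is equivalent to $I=\frac52\int x^2P$, a positive $d_1$ forces $p+\frac23s<0$ somewhere. Minimizing the energy among hedgehogs therefore implies neither a negative $D$-term nor the local criterion of Ref. [7].

## 5. Summary and outlook

We have studied the sign of the $D$-term in the $\pi$-$\rho$-$\omega$ soliton model analytically. A positive form of the mass functional gave the existence of a hedgehog ground state, and exact sum rules separated the three mesons. The $D$-term is negative for every coupling in the chiral limit, and for all $g\ge4.32$ at the physical pion mass. It is positive when the pion is sufficiently heavy relative to the vector mesons.

Several questions remain open. We have not located the sign change for $m_\pi>0$, and the positive sign is established only far from physical parameters. We have not examined stability against nonspherical deformations, rotational and loop corrections, or the sign of $d_1(t)$ at $t\ne0$. Since the method does not require explicit solutions, it may also apply to the medium-modified model of Ref. [12], where the meson masses depend on the density.
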